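# On Donaldson polynomials at the boundary of the ample cone

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth complex projective surface and let $M$ be a nef and big real divisor class on $X$. Contract exceptional curves of the first kind orthogonal to $M$, one after another, until none is left, and call the result $\pi\colon X\to X'$. Fix an integer $r\ge 2$ and a line bundle $\Lambda$. Let $\mathfrak M$ be the moduli space of semistable sheaves of rank $r$, determinant $\Lambda$ and large second Chern class, for a polarization close to $M$. Let $d$ be its dimension and $\mu(M)$ the Donaldson class on it. Precise definitions are in Section 1. Our main result is the following:

**Theorem 0.1.** *If $r$ divides $\Lambda\cdot C$ for every curve $C$ contracted by $\pi$, then $\mu(M)^d>0$. Otherwise $\mu(M)^d=0$.*

In rank two this proves Conjecture 2.9 of Friedman and Qin [6], in a stronger form:

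**Corollary 0.2.** *Suppose that $X$ is simply connected and that $M\cdot C>0$ for every exceptional curve $C$. Let $w$ be the mod $2$ reduction of any divisor class. Then, for all admissible $p\ll0$,*
$$\gamma_{w,p}(X;\mathcal C)(M^d)>0 .$$
*Here, if $p_g(X)=0$, $\mathcal C$ is any chamber of type $(w,p)$ which meets the ample cone and has $M$ in its closure.*

For ample $M$ this is Donaldson's nonvanishing theorem [4]. Friedman and Qin needed classes on the boundary of the ample cone in order to show that a surface of general type is not diffeomorphic to a rational surface. They proved Corollary 0.2 under three further assumptions: $M$ is eventually base point free, the associated contraction has only rational and minimally elliptic singularities, and $w$ is the reduction of $K_X$. Their conjecture was that the last two are unnecessary. We remove all three. In rank two and for $p_g>0$, one can also approach such nonvanishing statements through the expression of Donaldson invariants in terms of Seiberg–Witten invariants [8]. The argument here is direct, and is the same for all $r$ and all $p_g$.

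We should be clear about the scope of the paper. The natural successor to the Van de Ven conjecture asks whether Kodaira dimension is a symplectic deformation invariant in every dimension (see [19]). We do not settle that question. What we settle is the narrower problem left open in [6].

As in [6], the difficulty is local, and concerns the restriction of a general bundle to the thickenings of the curves orthogonal to $M$. The required statement turns out to hold for the minimal resolution of every normal surface singularity:

**Theorem 0.3.** *Let $Z$ be an effective divisor on $X$ whose components have negative definite intersection matrix and include no exceptional curve of the first kind. Then the general member $V$ of a complete family of vector bundles on $Z$ satisfies*
$$H^0(Z;\operatorname{End}V\otimes\mathcal O_Z(Z))=0 .$$

A family is called *complete* if its base is smooth and irreducible and its Kodaira–Spencer maps are surjective. In [6], the special cases of Theorem 0.3 are obtained by writing down suitable bundles. We argue by contradiction instead. The image of a nonzero section is a sheaf $I$ supported on $Z$. If the general $V$ has such a quotient, then $I$ must have many moduli. This is incompatible with the next bound, in which no assumption is made on the curves.

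**Theorem 0.4.** *Let $\{I_b\}$ be a flat family of sheaves of pure dimension one on $X$, over a smooth irreducible variety $B$, all supported on a fixed curve $\bigcup_iC_i$. For general $b$, put $I=I_b$ and $D=c_1(I)$. Let $T\subseteq\operatorname{Ext}^1(I,I)$ be the image of the Kodaira–Spencer map, and let $e_i$ be the length of $\mathcal Hom(I,I)$ at the generic point of $C_i$. Then*
$$\dim T-\dim\operatorname{Hom}(I,I)\le\frac12\Bigl(D^2+\sum_ie_i\,K_X\cdot C_i\Bigr).$$

For the zero section in the cotangent bundle of a curve, this is the bound in Laumon's theorem that the global nilpotent cone is Lagrangian [13]. Our proof is a local form of his isotropy argument. Related estimates are due to Chaudouard and Laumon [3] for twisted Higgs bundles, and to Yuan [20] for sheaves on nonreduced curves.

Section 1 fixes notation. Theorem 0.4 is proved in Section 2 and Theorem 0.3 in Section 3. In Section 4 we deduce Theorem 0.1. When $M$ is eventually base point free we follow the method of Donaldson and Li [15], as adapted in [6]. The general case is reduced to this one by passing to $\overline{\mathbb F}_p$, over which every nef and big divisor on a surface is semiample. An appendix shows that the standard facts about moduli spaces hold uniformly as the polarization approaches $M$.

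## 1. Notation and plan of the proof

### 1.1. Walls

Unless we say "Gieseker", stability means slope stability. For a sheaf $V$ of rank $r$, put $\Delta(V)=2rc_2-(r-1)c_1^2$. Given an exact sequence $0\to F_1\to V\to F_2\to0$ of torsion free sheaves, with $F_i$ of rank $r_i>0$, put
$$\xi=\frac{c_1(F_1)}{r_1}-\frac{c_1(F_2)}{r_2}.$$
Then
$$\Delta(V)=\frac r{r_1}\Delta(F_1)+\frac r{r_2}\Delta(F_2)-r_1r_2\,\xi^2. \tag{1}$$

Choose a rational polytope in $NS(X)_{\mathbb R}$ which has $M$ in its interior and consists of big classes. Let $\mathcal N$ be its intersection with the nef cone.

**Lemma 1.1.** *Let $V$ be semistable for an ample class $H\in\mathcal N$ and not stable for a class $M_1\in\mathcal N$. Then there is an exact sequence as above such that $\xi$ is orthogonal to a point of the segment $[H,M_1]$, and*
$$\xi^2\ge-\Delta(V),\qquad \xi\cdot M_1\ge0 .$$
*If $V$ is not $M_1$-semistable, we may take $\xi\cdot M_1>0$.*

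*Proof.* If $V$ is $M_1$-semistable, take a saturated subsheaf of the same $M_1$-slope. Otherwise $V$ is unstable for some ample class on the segment. By Grothendieck's lemma [10, 1.7.9], the saturated subsheaves which destabilize $V$ for this class give finitely many $\xi$. Take the one whose hyperplane is met first as we move away from $H$.

In either case $F_1$ and $F_2$ are semistable for a point of the segment orthogonal to $\xi$. Now apply (1) and Bogomolov's inequality. $\square$

By the Hodge index theorem and the compactness of $\mathcal N$, only finitely many such $\xi$ occur for a given value of $\Delta(V)$.

### 1.2. The moduli space and the class $\mu(M)$

For an ample rational class $H$, let $\mathfrak M=\mathfrak M_H(\Delta)$ be the moduli space of Gieseker semistable sheaves of rank $r$, determinant $\Lambda$ and discriminant $\Delta$. We always assume that $\Delta$ corresponds to an integral value of $c_2$. Put $d=\Delta-(r^2-1)\chi(\mathcal O_X)$.

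For a fixed polarization, part (ii) of the next statement is due to Gieseker–Li [7] and O'Grady [17]. The uniform version is proved in the appendix.

**Proposition 1.2.** *Let $L$ be a line bundle. There is a $\Delta_0$ such that the following hold for $\Delta\ge\Delta_0$.*

*(i) The sheaves with the given invariants which are semistable but not stable for some class in $\mathcal N$ depend on fewer than $d-r^2$ parameters. Every other sheaf which is semistable for one class in $\mathcal N$ is stable for all of them.*

*(ii) For every ample rational $H\in\mathcal N$, the space $\mathfrak M_H(\Delta)$ is irreducible and generically smooth of dimension $d$. Its very general point is a vector bundle $V$ which is stable for every class in $\mathcal N$ and satisfies $H^0(\operatorname{ad}V\otimes L)=0$.*

Fix an ample rational $H\in\mathcal N$. Let $P\subseteq\mathcal N$ be the set of classes for which all the Gieseker $H$-semistable sheaves with our invariants are semistable. By Lemma 1.1, $P$ is cut out of $\mathcal N$ by finitely many rational linear inequalities. It contains $H$, so ample rational classes are dense in it.

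We say that $H$ is *close to* $M$ if $M\in P$. By Lemma 1.1 again, this holds for all $H$ in a neighborhood of $M$ depending on $\Delta$. **Theorem 0.1 is asserted for all $\Delta$ larger than a constant depending on $X,r,\Lambda,M,\mathcal N$, and all $H\in\mathcal N$ close to $M$.**

For a flat family $\mathcal V$ on $X\times B$ of sheaves with determinant $\Lambda$, put
$$\mu(A)=\frac1{2r}\,p_{B*}\bigl(\Delta(\mathcal V)\cdot A\bigr),\qquad A\in NS(X)_{\mathbb R}.$$
If $u\in K(X)$ has rank $0$ and $\chi(V_b\otimes u)=0$, the Grothendieck–Riemann–Roch theorem gives
$$c_1\bigl(\det Rp_{B*}(\mathcal V\otimes u)\bigr)=-\mu(c_1(u)). \tag{2}$$

These determinant line bundles descend to $\mathfrak M$ provided that the Jordan–Hölder factors of each Gieseker semistable sheaf all have the same $c_1(u)$-slope [10, §8.1]. This condition defines a rational subspace of $NS(X)_{\mathbb R}$. The subspace contains $P$, because the direct sum of the factors is again Gieseker semistable. Thus $\mu(A)$ is a real divisor class on $\mathfrak M$ for every $A\in P$.

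It is convenient to work on a smooth irreducible projective variety $B$ with a generically finite surjection $B\to\mathfrak M$ induced by a flat family $\mathcal V$. To find one, take the fine projective moduli space of stable pairs $\mathcal O_X(-mH)\to V$, with $m$ large and small stability parameter [14]. Cut a component dominating $\mathfrak M$ by hyperplanes, and resolve singularities. The number $\mu(M)^d$ computed on $B$ is a positive multiple of the same number computed on $\mathfrak M$.

### 1.3. Plan

The class $\mu(M)$ is nef, so the question is whether it is big. Suppose that $C\in|kM|$ is a smooth curve. Then it is enough to show that restriction to $C$ is generically finite. This follows from the vanishing of $H^1(\operatorname{End}V(-C))$. For large $k$ that group is computed on the thickenings of the curves orthogonal to $M$, where Theorem 0.3 applies.

## 2. Sheaves supported on a fixed curve

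In this section we prove Theorem 0.4. Write $K=K_X$. For a sheaf $N$ of pure dimension one, put $N^D=\mathcal Ext^1(N,\mathcal O_X)$. This sheaf is pure, with $c_1(N^D)=c_1(N)$, and Serre duality gives
$$\chi(N)+\chi(N^D)=-K\cdot c_1(N). \tag{3}$$

### 2.1. A local pairing

Let $I$ be pure of dimension one, with $c_1(I)=D$. It has projective dimension one. Hence $\mathcal K=R\mathcal Hom(I,I)$ has only two cohomology sheaves,
$$\mathcal E^0=\mathcal Hom(I,I),\qquad \mathcal E^1=\mathcal Ext^1(I,I),$$
and $\mathcal E^0$ is pure. Let $\mathcal T$ be the largest subsheaf of $\mathcal E^1$ of finite length, and let $\ell$ be its length.

**Lemma 2.1.** $-2\chi(\mathcal E^0)=D^2+K\cdot c_1(\mathcal E^0)-\ell$.

*Proof.* The trace identifies $\mathcal K$ with its derived dual. The spectral sequence for the cohomology of the dual therefore gives an exact sequence
$$0\to\mathcal Ext^2(\mathcal E^1,\mathcal O_X)\to\mathcal E^1\to(\mathcal E^0)^D\to0,$$
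whose first term has length $\ell$. By Riemann–Roch and (3),
$$-D^2=\chi(\mathcal E^0)-\chi(\mathcal E^1)=2\chi(\mathcal E^0)+K\cdot c_1(\mathcal E^0)-\ell.\qquad\square$$

Fix a closed point $x$, and let $R=\mathcal O_{X,x}$. There is an exact sequence of local cohomology groups
$$0\to H^1_x(\mathcal E^0)\to H^1_x(\mathcal K)\to\mathcal T_x\to0 .$$
For $a,a'\in\mathcal T_x$, choose a lift $\tilde a\in H^1_x(\mathcal K)$ of $a$ and put
$$\langle a,a'\rangle_x=\operatorname{Res}_x\operatorname{tr}(\tilde a\circ a').$$
Here $\operatorname{tr}(\tilde a\circ a')$ lies in $H^2_x(R)$, and the residue is taken in some system of local coordinates.

**Lemma 2.2.** *This is a well defined nondegenerate bilinear form on $\mathcal T_x$.*

*Proof.* By local duality, the trace pairing identifies $H^1_x(\mathcal K)$ with $\operatorname{Hom}_R(\mathcal E^1_x,H^2_x(R))$. Since $H^2_x(R)$ is an injective module, restriction gives a surjection from $H^1_x(\mathcal K)$ onto the dual of $\mathcal T_x$.

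Let $f\in\mathfrak m_x$ vanish on no component of the support of $I$. Multiplication by $f$ is surjective on $H^1_x(\mathcal E^0)$, so this module has no nonzero quotient of finite length. Hence the surjection factors through $\mathcal T_x$. The induced map is bijective, by comparing lengths. $\square$

The sum over all $x$ is a nondegenerate form on the $\ell$-dimensional space $H^0(\mathcal T)$.

### 2.2. Isotropy

Now let $\mathcal I$ be the family in Theorem 0.4, and let $\nu_i\colon\widetilde C_i\to C_i$ be the normalization. We may shrink $B$ at will.

**Lemma 2.3.** *After shrinking $B$, there is a finite filtration of $\mathcal I$ with the following properties.*

*(i) Near each point of $X\times B$, each graded piece is isomorphic to the pullback of a sheaf on $X$.*

*(ii) Near the generic point of each $C_i\times\{b\}$, the filtered sheaf $\mathcal I$ is isomorphic to the pullback of a filtered sheaf on $X$.*

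*Proof.* We construct the filtration over the generic point of $B$ and spread it out. Choose effective divisors $0=Z_0<Z_1<\dots<Z_N$ such that each difference is one of the $C_i$ and $\mathcal I$ is an $\mathcal O_{Z_N}$-module. Let $F^j$ be the kernel of the map from $\mathcal I$ to $\mathcal I|Z_j$ modulo its zero-dimensional part. Each $Q=F^j/F^{j+1}$ is a torsion free sheaf on some $C_i$.

Let $\mathfrak c$ be the conductor of $C_i$. Then $\mathfrak cQ$ is the direct image of a vector bundle on $\widetilde C_i$. The quotient $Q/\mathfrak cQ$ is supported at the singular points of $C_i$, and we filter it by the powers of their maximal ideals.

After shrinking $B$, each graded piece is therefore the direct image of a vector bundle on $\widetilde C_i\times B$, or on $\{y\}\times B$ for a point $y$ of $X$. This gives (i).

For (ii), let $s$ be a local equation of $C_i$. The local ring of $X\times B$ at the generic point of $C_i\times B$ is a discrete valuation ring with uniformizer $s$. Over it, $\mathcal I$ is a direct sum of modules $\mathcal O/s^a$, and our filtration is the $s$-adic one, with repetitions. This description holds on an open set. We shrink $B$ so that this open set meets every $C_i\times\{b\}$. $\square$

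Fix $b\in B$ and put $I=I_b$.

**Lemma 2.4.** *The image of $T$ in $H^0(\mathcal E^1)$ is an isotropic subspace of $H^0(\mathcal T)$.*

*Proof.* By Lemma 2.3(ii), a Kodaira–Spencer class vanishes at the generic points of the $C_i$. So its image lies in $H^0(\mathcal T)$.

Fix $x$. By Lemma 2.3(i), the graded pieces of $\mathcal I$ have finite free resolutions near $(x,b)$ which are pulled back from $X$. The horseshoe lemma assembles them into a filtered free resolution of $\mathcal I$. Its differential $\partial$ is block triangular, and the diagonal blocks do not depend on the point of $B$.

Represent $\mathcal K_x$ by the endomorphism complex of this resolution at $b$. Let $\mathcal K'\supseteq\mathcal K''$ be the subcomplexes of block triangular and strictly block triangular endomorphisms.

The local Kodaira–Spencer class $a$ of a tangent vector $v$ is represented by the derivative $v(\partial)$, which is a cocycle in $\mathcal K''$. Its class in $H^1(\mathcal K')$ is that of the first order deformation of the *filtered* module. By Lemma 2.3(ii), this class vanishes at the generic points of the $C_i$. These are the only points of $\operatorname{Spec}R-\{x\}$ at which $\mathcal K'$ can have cohomology. Hence we may choose the lift $\tilde a$ to come from $H^1_x(\mathcal K')$.

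Let $a'$ be a second Kodaira–Spencer class. It comes from $H^1(\mathcal K'')$, so $\tilde a\circ a'$ comes from $H^2_x(\mathcal K'')$. The trace vanishes on $\mathcal K''$. Thus $\langle a,a'\rangle_x=0$. $\square$

*Proof of Theorem 0.4.* The kernel of $\operatorname{Ext}^1(I,I)\to H^0(\mathcal E^1)$ is $H^1(\mathcal E^0)$. By Lemmas 2.2 and 2.4,
$$\dim T\le h^1(\mathcal E^0)+\ell/2 .$$
Hence $\dim T-\dim\operatorname{Hom}(I,I)\le-\chi(\mathcal E^0)+\ell/2$. Now apply Lemma 2.1, noting that $c_1(\mathcal E^0)=\sum_ie_iC_i$. $\square$

## 3. A generic vanishing theorem

Throughout this section, $E=\bigcup_iC_i$ has negative definite intersection matrix and contains no exceptional curve of the first kind. By adjunction, $K\cdot C_i\ge0$ for all $i$.

### 3.1. Quotients of a general bundle

Let $Z$ be an effective divisor supported on $E$, and let $\{V_b\}$ be a complete family of bundles of rank $r$ on $Z$.

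**Lemma 3.1.** *Let $q_b\colon V_b\to I_b$ be a flat family of quotients of pure dimension one, with $c_1(I_b)=D$. Then, for general $b$,*
$$\chi(V_b^\vee\otimes I_b)\ge-\tfrac12\,(D^2+rK\cdot D).$$

*Proof.* We drop the index $b$. A tangent vector to the base gives classes $\alpha\in H^1(Z;\operatorname{End}V)$ and $\beta\in\operatorname{Ext}^1_Z(I,I)\subseteq\operatorname{Ext}^1_X(I,I)$. Since $q$ deforms along with $V$ and $I$, we have
$$q_*\alpha=q^*\beta\quad\text{in } H^1(Z;V^\vee\otimes I).$$
Every $\alpha$ occurs, because the family is complete. The map $q_*$ is surjective, because $Z$ has dimension one. Thus $h^1(V^\vee\otimes I)\le\dim T$. Also $h^0(V^\vee\otimes I)\ge\dim\operatorname{Hom}(I,I)$. Theorem 0.4 now gives
$$\chi(V^\vee\otimes I)\ge-\tfrac12\Bigl(D^2+\sum_ie_iK\cdot C_i\Bigr).$$
Write $D=\sum_im_iC_i$. Since $\mathcal Hom(I,I)\subseteq V^\vee\otimes I$, we have $e_i\le rm_i$. The lemma follows, as $K\cdot C_i\ge0$. $\square$

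*Proof of Theorem 0.3.* Suppose that the conclusion fails. After shrinking the base, we can choose a family of nonzero maps
$$\varphi\colon V\to V\otimes\mathcal O_Z(Z),$$
with transposes $\varphi^t\colon V^\vee\to V^\vee\otimes\mathcal O_Z(Z)$, such that the images $I$ of $\varphi$ and $J$ of $\varphi^t$ form flat families. Both images are pure, and $D=c_1(I)$ is a nonzero effective divisor supported on $E$.

We have $I^D=\mathcal Hom_Z(I,\mathcal O_Z(Z))$, and $\varphi^t$ factors as
$$V^\vee\to I^D\hookrightarrow V^\vee\otimes\mathcal O_Z(Z).$$
The first map is surjective at the generic points of $Z$, since $Z$ is Gorenstein. So $J$ is a subsheaf of $I^D$ of finite colength, and $c_1(J)=D$. By (3), applied to $V^\vee\otimes I$,
$$\chi(V^\vee\otimes I)+\chi(V\otimes J)\le\chi(V^\vee\otimes I)+\chi(V\otimes I^D)=-rK\cdot D .$$
On the other hand, apply Lemma 3.1 to $V\to I$ and to $V^\vee\to J$. It shows that the left side is at least $-D^2-rK\cdot D$. Hence $D^2\ge0$, which contradicts negative definiteness. $\square$

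### 3.2. Passing to all thickenings

Call a vector bundle $V$ on $X$ *balanced along* $E$ if, for every $i$, each subbundle of $\nu_i^*\operatorname{End}V$ has slope at most $1$.

Choose an effective divisor $Y$ with support $E$ such that $Y\cdot C_i<0$ for all $i$. Choose a chain $0=Y_0<Y_1<\dots<Y_n=Y$ whose differences are irreducible and reduced, and let $c=\max_{i,j}Y_j\cdot C_i$. Fix a multiple $Z_E$ of $Y$ such that
$$-Z_E\cdot C_i\ge2p_a(C_i)+c\quad\text{for all }i.$$
The next lemma holds in every characteristic.

**Lemma 3.2.** *Suppose that $V$ is balanced along $E$ and that $H^1(Z_E;\operatorname{End}V\otimes K)=0$. Then $H^1(Z;\operatorname{End}V\otimes K)=0$ for every effective $Z$ supported on $E$.*

*Proof.* Let $L$ be a line bundle on $C_i$ of degree at least $2p_a(C_i)$. The pullback of $\operatorname{End}V\otimes\omega_{C_i}\otimes L^{-1}$ to $\widetilde C_i$ has no sections, because $V$ is balanced. By duality, $H^1(C_i;\operatorname{End}V\otimes L)=0$.

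The kernel of the restriction of $\operatorname{End}V\otimes K$ from $Z_E+mY$ to $Z_E$ is filtered by sheaves of the form
$$\operatorname{End}V\otimes K(-Z_E-kY-Y_j)|C_i,\qquad k\ge0 .$$
These have no $H^1$, by the choice of $Z_E$. So the lemma holds for $Z=Z_E+mY$. Every $Z$ is contained in such a divisor, and restriction is surjective on $H^1$. $\square$

**Proposition 3.3.** *Suppose that $\Delta$ is large. Then the very general $V\in\mathfrak M_H(\Delta)$ is balanced along $E$ and satisfies $H^1(Z_E;\operatorname{End}V\otimes K)=0$.*

*Proof.* Apply Proposition 1.2 with $L=K(Z_E)$. By duality, $H^2(\operatorname{ad}V(-Z_E))=0$. Hence the map $H^1(X;\operatorname{ad}V)\to H^1(Z_E;\operatorname{ad}V)$ is surjective.

Take the family over a small étale neighborhood of $V$ in $\mathfrak M$, restrict it to $Z_E$, and tensor it with a complete family of line bundles on $Z_E$. The result is a complete family with the same endomorphism bundles. The vanishing now follows from Theorem 0.3 and Serre duality on $Z_E$.

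The map $H^1(Z_E;\operatorname{End}V)\to H^1(\widetilde C_i;\nu_i^*\operatorname{End}V)$ is surjective, so the induced family on $\widetilde C_i$ is complete as well. Its general member is semistable if $\widetilde C_i$ has positive genus. If $\widetilde C_i$ is rational, its general member is a sum of line bundles whose degrees differ by at most one. In both cases $V$ is balanced. $\square$

## 4. Positivity

### 4.1. Theta functions

In this subsection the ground field is any algebraically closed field. Let $B$ be a smooth irreducible projective variety. Let $\mathcal V$ be a flat family over $B$ of torsion free sheaves on $X$ with fixed determinant.

Let $C\subset X$ be a smooth curve, and let $G$ be a vector bundle on $C$ with $\chi(V_b\otimes G)=0$. The line bundle $(\det Rp_{B*}(\mathcal V\otimes G))^{-1}$ has a canonical section $\theta_G$. It is nonzero at $b$ exactly when $V_b\otimes G$ has no cohomology. By (2), the class of this line bundle is a positive multiple of $\mu(C)$. As $\det V_b$ is fixed, the line bundle depends only on $C$ and on the rank and degree of $G$.

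We use two results of Faltings and Seshadri [5, 18]. First, for every semistable bundle $W$ on $C$ there is a $G\ne0$ such that $W\otimes G$ has no cohomology. Second, the corresponding determinant line bundle is ample on the moduli space $\mathfrak M(C)$ of semistable bundles with fixed determinant.

**Lemma 4.1.** *If every $V_b$ is semistable for an ample rational class $A$, then $\mu(A)$ is nef.*

*Proof.* Fix $b$. By the Mehta–Ramanathan theorem [10, 7.2.1], there is a smooth curve $C\in|kA|$ such that $V_b|C$ is a semistable bundle. So some $\theta_G$ is nonzero at $b$. Hence $\mu(A)$ has nonnegative degree on every irreducible curve through $b$. $\square$

**Lemma 4.2.** *Let $M$ be a semiample and big divisor. Suppose that for some $b\in B$:*

*(i) $V=V_b$ is an $M$-stable vector bundle;*

*(ii) the Kodaira–Spencer map $T_bB\to H^1(\operatorname{End}V)$ is injective;*

*(iii) $H^1(\operatorname{End}V(-kM))=0$ for all large and divisible $k$.*

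*Then $\mu(M)$ is big.*

*Proof.* Choose $k$ large and divisible, and a smooth curve $C\in|kM|$. By Langer's restriction theorem [12, Theorem 5.2], which allows nef and big polarizations and any characteristic, $V|C$ is stable. Restriction to $C$ thus defines a morphism from a neighborhood of $b$ to $\mathfrak M(C)$. By (ii) and (iii) its differential at $b$ is injective, so it is generically finite.

Finitely many $\theta_G$, with all the $G$ of the same rank and degree, have no common zero on $\mathfrak M(C)$. By ampleness they define a finite morphism on $\mathfrak M(C)$. The corresponding sections are defined on all of $B$, and they give a generically finite rational map. $\square$

### 4.2. Reduction to positive characteristic

We return to the complex numbers and to the variety $B$ of Section 1.2. By Lemma 4.1, $\mu(A)$ is nef for every $A\in P$.

**Proposition 4.3.** *Suppose that $r$ divides $\Lambda\cdot C$ for every curve $C$ contracted by $\pi$. Let $M_1\in P$ be a rational class orthogonal to exactly the same curves as $M$. Then $\mu(M_1)^d>0$, provided that $\Delta$ exceeds a bound independent of $M_1$.*

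*Proof.* The curves contracted by $\pi$ span a unimodular lattice. So after twisting our sheaves by a line bundle we may assume that $\Lambda=\pi^*\Lambda'$. Write $M=\pi^*M'$ and $M_1=\pi^*M_1'$. Let $E\subset X'$ be the union of the curves orthogonal to $M'$. It satisfies the assumptions of Section 3.

Apply Propositions 1.2 and 3.3 on $X'$. We obtain a $d$-dimensional family whose very general member $V'$ is $M'$-stable, is balanced along $E$, and has $H^1(Z_E;\operatorname{End}V'\otimes K_{X'})=0$. The pullbacks $\pi^*V'$ are $M$-stable. By Proposition 1.2 on $X$, the very general point of $\mathfrak M$ is such a pullback.

Choose a very general $b\in B$. Then $V_b=\pi^*V'$ with $V'$ as above, $V_b$ is $M_1$-stable, and the Kodaira–Spencer map at $b$ is injective.

Spread all of these data out over a finitely generated subring $S\subset\mathbb C$. Include a decomposition of $M_1'$ as the sum of an ample and an effective $\mathbb Q$-divisor. After localizing $S$, the following hold on every geometric closed fiber:

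1. $M_1'$ is nef and big, and $E$ is the union of the curves orthogonal to it.
2. $V'$ is balanced along $E$, and $H^1(Z_E;\operatorname{End}V'\otimes K_{X'})=0$.
3. The Kodaira–Spencer map at $b$ is injective.
4. Every member of $\mathcal V$ is torsion free and $H$-semistable.
5. Every member of $\mathcal V$ is $M_1$-semistable, and $V_b$ is $M_1$-stable.

Statement 1 follows from the decomposition of $M_1'$. Statements 2–4 are standard openness properties. Since $M_1$ need not be ample, statement 5 requires an argument.

Choose a nef divisor $A$ such that $T_X(A)$ is globally generated on all fibers. By [12, §3], a sheaf $F$ of rank at most $r$ in characteristic $p$, semistable for a nef and big rational class $H'$, satisfies
$$(H')^2\,\Delta(F)\ge-\Bigl(\frac{r(r-1)}{p-1}\,A\cdot H'\Bigr)^2 .$$
Now $\Delta(F)$ is an integer. So for large $p$ we have $\Delta(F)\ge0$ for all $H'$ on the segment $[H,M_1]$, and Lemma 1.1 holds on the fiber.

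By the Hodge index theorem, the classes $\xi$ which that lemma provides have $|\xi\cdot H|$ bounded independently of the fiber. By Grothendieck's lemma, the corresponding subsheaves are parametrized by a scheme of finite type over $S$. Consider the part of this scheme where $\xi\cdot M_1>0$, and the part lying over $b$ where $\xi\cdot M_1\ge0$. Both have empty generic fiber, so both become empty after localizing $S$. This proves 5.

Now work on one such fiber, over $\overline{\mathbb F}_p$. By 4, 5 and Lemma 4.1, $\mu(M_1+tH)$ is nef for all rational $t>0$. Hence $\mu(M_1)$ is nef.

Over $\overline{\mathbb F}_p$, a nef and big divisor on a smooth projective surface is semiample [1, 11]. Let $\psi\colon X'\to\bar X$ be the contraction of $E$ defined by $M_1'$. By Lemma 3.2 and the theorem on formal functions, $R^1\psi_*(\operatorname{End}V'\otimes K_{X'})=0$. The Leray spectral sequence and Serre vanishing on $\bar X$ then give
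$$H^1(X';\operatorname{End}V'\otimes K_{X'}(kM_1'))=0$$
for large and divisible $k$. By duality,
$$H^1(X;\operatorname{End}V_b(-kM_1))=H^1(X';\operatorname{End}V'(-kM_1'))=0 .$$
Lemma 4.2 shows that $\mu(M_1)$ is big. Thus $\mu(M_1)^d>0$ on the closed fiber. This intersection number is the same on the generic fiber. $\square$

### 4.3. End of the proof

*Proof of Theorem 0.1.* Suppose first that the divisibility condition holds. Let $W\subseteq NS(X)_{\mathbb R}$ be the intersection of the hyperplanes $C^\perp$, for the curves $C$ with $M\cdot C=0$, and of those defining hyperplanes of $P$ which contain $M$. This is a rational subspace.

Write $M$ as an ample class plus an effective divisor. We see that every class in $W$ near $M$ is nef, is orthogonal to the same curves as $M$, and lies in $P$. Choose a rational such class $M_1$, so near $M$ that $M_2=2M-M_1$ also lies in $P$. Then $\mu(M_1)$ is nef and big by Proposition 4.3, and $\mu(M_2)$ is nef. Hence $\mu(M)$ is nef and big, and $\mu(M)^d>0$.

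Now suppose that the divisibility condition fails. The argument in this case is the familiar one (compare [2] and [6, §2.2]). After a twist, there are birational morphisms
$$X\xrightarrow{\ \rho\ }X_1\xrightarrow{\ \sigma\ }X_2$$
with the following properties: $\sigma$ is the blowup of a point $x$, with exceptional curve $C$; the class $M$ comes from $X_2$; and $\Lambda=\rho^*(\sigma^*\Lambda_2-aC)$ with $0<a<r$.

Let $U$ be a bundle on $X_2$ with determinant $\Lambda_2$. For each quotient of dimension $a$ of its fiber at $x$, put
$$V=\rho^*\ker\bigl(\sigma^*U\to\mathcal O_C^{\oplus a}\bigr).$$
Then $\det V=\Lambda$ and $\Delta(V)=\Delta(U)+a(r-a)$. If $U$ is $M$-stable then so is $V$, and $V$ determines both $U$ and the quotient.

By Proposition 1.2 on $X_2$, we obtain a $d$-dimensional family, fibered in Grassmannians of dimension $a(r-a)$. By Proposition 1.2(i), a very general one of these Grassmannians consists entirely of $H$-stable bundles. So a very general point of $\mathfrak M$ lies on such a Grassmannian.

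On each Grassmannian the family is constant away from curves orthogonal to $M$, so $\mu(M)$ is numerically trivial there. Thus the nef class $\mu(M)$ is not big, and $\mu(M)^d=0$. $\square$

*Proof of Corollary 0.2.* Take $r=2$, let $\Lambda$ lift $w$, and put $\Delta=-p$. Here $\pi$ is the identity. If $p_g>0$, choose any algebro-geometric chamber $\mathcal C$ which meets the ample cone and has $M$ in its closure. In either case $\mathcal C$ contains ample rational classes $H\in\mathcal N$, and by Lemma 1.1 they are close to $M$.

The comparison theorem of Li [15] and Morgan [16] identifies $\gamma_{w,p}(X;\mathcal C)(H^d)$, taken with the complex orientation, with $\mu(H)^d$ up to a fixed positive normalization. We use it in the form given in [6, §2.1], which includes the case $p_g=0$ and holds for $p\ll0$ uniformly in $H\in\mathcal N$.

The moduli space does not change as $H$ varies in $\mathcal C$, and both sides are polynomials in $H$. So the identity persists for $H=M$. Now apply Theorem 0.1. $\square$

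## Appendix: Changing the polarization

Here we prove Proposition 1.2. A set of sheaves is said to depend on at most $m$ parameters if it is covered by countably many families over varieties of dimension at most $m$. All constants below depend only on $X$, $r$ and $\mathcal N$.

**Lemma A.1.** *Let $F$ and $F'$ have rank at most $r$ and be semistable of the same slope for some $H'\in\mathcal N$. Then $\dim\operatorname{Hom}(F,F')$ and $\dim\operatorname{Ext}^2(F,F')$ are bounded by a constant.*

*Proof.* By Serre duality it suffices to bound $h^0(G)$, where $G$ is $\mathcal Hom(F,F')$ or $\mathcal Hom(F',F)\otimes K$. By the tensor product theorem for real movable classes [9], $G$ is $H'$-semistable. Its rank and slope are bounded.

Fix a very ample divisor $A$, and an $\varepsilon>0$ such that $H'-\varepsilon A$ is big for all $H'\in\mathcal N$. Let $G'\subseteq G$ be the subsheaf generated by the global sections. Its determinant is generated by sections outside a finite set, so it is nef. Hence
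$$\varepsilon\,c_1(G')\cdot A\le c_1(G')\cdot H',$$
and so $c_1(G')\cdot A$ is at most a constant $m$.

On a general curve $C\in|A|$, the bundle $G'|C$ is globally generated of degree at most $m$. So $h^0(G'(-jA)|C)$ is at most $m+r^2$ for $j\ge0$, and it is zero for $j>m$. Thus $h^0(G)\le(m+1)(m+r^2)$. $\square$

*Proof of Proposition 1.2.* Let $V$ be semistable but not stable for $H'\in\mathcal N$. Then $V$ is an extension of $F_2$ by $F_1$, where the $F_i$ are $H'$-semistable and $\xi\cdot H'=0$. The number of parameters for such $V$ is bounded by the largest value of
$$\dim\operatorname{Ext}^1(F_1,F_1)+\dim\operatorname{Ext}^1(F_2,F_2)+\dim\operatorname{Ext}^1(F_2,F_1).$$
By Lemma A.1, this sum equals $d+\chi(F_1,F_2)+O(1)$. By Riemann–Roch,
$$-\chi(F_1,F_2)=r_1r_2\Bigl(\frac{\Delta(F_1)}{2r_1^2}+\frac{\Delta(F_2)}{2r_2^2}-\frac{\xi^2}2-\frac{\xi\cdot K}2-\chi(\mathcal O_X)\Bigr).$$
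The numbers $\Delta(F_1)$, $\Delta(F_2)$ and $-\xi^2$ are nonnegative. The Hodge index theorem gives $|\xi\cdot K|=O(\sqrt{-\xi^2})$. Comparing with (1), we find constants $c_1>0$ and $c_2$ such that
$$-\chi(F_1,F_2)\ge c_1\Delta-c_2(\sqrt\Delta+1).$$
This proves the first assertion of (i).

For the second assertion, let $V$ be any other sheaf which is semistable for a class in $\mathcal N$. It is then stable for that class. Choose an ample class $A$ in $\mathcal N$ and consider the segment joining the two. The $A$-degrees of the subsheaves of $V$ are bounded above, and the maximal slope of a proper subsheaf of smaller rank is attained [9]. So $V$ is stable for the ample classes on this segment near its starting point. If $V$ failed to be stable for some class in $\mathcal N$, the proof of Lemma 1.1 would produce a class in $\mathcal N$ for which $V$ is semistable but not stable. This has been excluded.

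To prove (ii), fix an ample rational $H_0\in\mathcal N$. By [7, 17], for large $\Delta$ the space $\mathfrak M_{H_0}(\Delta)$ is nonempty and irreducible of dimension $d$, and its general point is a stable vector bundle with
$$H^0(\operatorname{ad}V\otimes K)=H^0(\operatorname{ad}V\otimes L)=0 .$$
By deformation theory, each component of the stack of Gieseker $H$-semistable sheaves with determinant $\Lambda$ has dimension at least $d$. By (i), its very general point is stable for every class in $\mathcal N$. The same holds with $H_0$ in place of $H$. Hence $\mathfrak M_H(\Delta)$ and $\mathfrak M_{H_0}(\Delta)$ have a common dense open subset, and (ii) follows. $\square$
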